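\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb, amsfonts, amsthm, amsmath}
\usepackage{enumerate}
\usepackage[english]{babel}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Miquel quartics from the law of cosines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ramassamy showed that Miquel dynamics, applied to a circle pattern with a two by two fundamental domain, moves one vertex relative to another along an explicit quartic curve. His proof rests on computer algebra. We give a short proof by hand: a pattern is encoded by two triangles with two prescribed sides whose angles have a prescribed sum, and the quartic comes from the law of cosines in these triangles. We also obtain the converse statement, with a treatment of its degenerate cases, and the invariant quartic for rectangular fundamental domains.
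\end{abstract}

\section{Introduction}

The purpose of this paper is to give an elementary explanation for the quartic curves which appear in Miquel dynamics.

Miquel dynamics was proposed by Kenyon and first studied by Ramassamy~\cite{R}. It acts on drawings of the square grid with cyclic faces, by replacing the black circles and the white circles in turn with the help of Miquel's theorem. The main explicit result of~\cite{R} concerns patterns of period two in both directions. Once the corners of the fundamental domain are held fixed, the central vertex travels on a quartic curve. For a non-rectangular domain, this curve is moreover the locus of the positions that the vertex can take when two conserved angles are prescribed (Theorem~8.5, Corollary~8.6 and Theorem~8.8 in~\cite{R}).

The proof in~\cite{R} calls on a computer algebra program four times. The program first shows that five vertices of a pattern lie on an equilateral hyperbola. It then verifies the equation of the quartic in coordinates adapted to the hyperbola. For the converse, it computes successive resultants and finds the quartic among four irreducible components. A last computation handles rectangular domains. Glutsyuk and Ramassamy~\cite{GR} took these results as their starting point to prove that the motion is a translation on an elliptic curve. Affolter~\cite{A} and Kenyon, Lam, Ramassamy and Russkikh~\cite{KLRR} later related Miquel dynamics to the dimer model for arbitrary periods. We do not know of a second derivation of the quartic in the literature.

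Our proof needs only the formula for the direction of a chord, the cross-ratio criterion for concyclic points and the law of cosines. No result of~\cite{R} or~\cite{GR} is assumed. The contents are as follows.

\begin{itemize}
\item We reduce the four concyclicity conditions to a single relation between the angles of two triangles. The law of cosines turns this relation into the equation of the quartic. The argument is reversible, so it also constructs a pattern from a point of the curve.
\item We attach to a pattern two complex numbers which a mutation conjugates. Their product gives a conserved angle, and their sum gives the quartic when the faces are trapezoids.
\item We settle two points overlooked in~\cite{R}. Some points of the quartic correspond to degenerate patterns, and we show that generically there are finitely many of them. Also, a rectangular domain does not force the faces to be trapezoids, and we find the invariant curve in the missing case.
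\end{itemize}

The curves and the conserved angles are those of~\cite{R}, and so is the idea that a mutation reverses the angle between two radii (see the proof of Theorem~7.1 there). Applying the law of cosines to two triangles is a classical step in the study of articulated quadrilaterals, see~\cite{D} and~\cite[Lemma~2.3]{I}. An analogy between that subject and Miquel dynamics is mentioned in~\cite{GR}. The results of~\cite{R} on general periods are not discussed here.

Section~\ref{sec:patterns} contains the definitions and the effect of a mutation on the angles. The main theorem is proved in Section~\ref{sec:generic}. Section~\ref{sec:rectangle} deals with rectangular domains and Section~\ref{sec:degenerate} with degenerate patterns.

\section{Two by two circle patterns}
\label{sec:patterns}

\subsection{Notation}

We identify the plane with $\C$ and write $\ip{z}{w}=\re(z\bar w)$. The oriented angle $\angle XYZ$ is the argument of $(Z-Y)/(X-Y)$. Fix $p,q\in\C$, linearly independent over $\R$.

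\begin{definition}
Let $S:\Z^2\to\C$ satisfy
\[
S(x+2,y)=S(x,y)+2p,\qquad S(x,y+2)=S(x,y)+2q.
\]
We call $S$ a \emph{weak pattern} if the four vertices of each face lie on a circle or a line. We call $S$ a \emph{pattern} if the four vertices of each face are distinct points of a circle, and faces sharing an edge have different circles.
\end{definition}

Patterns are the elements of the space $\mathcal S_{2,2}^0$ of~\cite{R} with monodromies $2p$ and $2q$. The images of $\{0,1,2\}^2$ are named as follows, with $A=S(0,0)$ and $C=S(2,0)$:
\[
\begin{array}{ccc}
G&H&I\\
D&E&F\\
A&B&C
\end{array}
\]
We always translate $S$ so that the center $O$ of the parallelogram $ACIG$ is the origin. The \emph{corners} are then
\[
A=-p-q,\qquad C=p-q,\qquad G=q-p,\qquad I=p+q,
\]
and $S$ is determined by $B$, $D$ and $E$. The \emph{angles} of a pattern are $\alpha=\angle CBA$ and $\beta=\angle ADG$, taken modulo $\pi$.

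Color the faces like a checkerboard, with $ABED$ black. A \emph{mutation} keeps the circles of one color. Each vertex lies on two of them, and it is reflected across the line joining their centers. The periods $2p$ and $2q$ are unchanged, and by Miquel's theorem the result is generically a pattern. \emph{Miquel dynamics} alternates the two mutations. It produces a sequence $(S_t)$, which we consider for as long as it consists of patterns. We write $E_t$ for the vertex $E$ of $S_t$, after the translation above.

\subsection{Cyclic faces}

For $z\neq0$ put $[z]=z/\bar z$, a number which encodes the line $\R z$. If $X\neq Y$ lie on a circle of center $\Omega$ and radius $R$, then substituting $\overline{X-\Omega}=R^2/(X-\Omega)$, and likewise for $Y$, gives the \emph{chord formula}
\begin{equation}
\label{eq:chord}
[Y-X]=-\frac{(X-\Omega)(Y-\Omega)}{R^2}.
\end{equation}
Four distinct points $W,X,Y,Z$ lie on a circle or a line exactly when their cross-ratio is real, that is when $[X-W][Z-Y]=[Y-X][W-Z]$.

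Introduce the auxiliary points
\[
B'=A+F-E,\qquad D'=A+H-E.
\]
The edges at $E$ are then $E-D=C-B'$, $F-E=B'-A$, $E-B=G-D'$ and $H-E=D'-A$. Set
\begin{align*}
\eta_1&=[B-A][C-B'], & \nu_1&=[D-A][G-D'],\\
\eta_2&=[C-B][B'-A], & \nu_2&=[G-D][D'-A].
\end{align*}
By periodicity, the cross-ratio conditions for the faces $ABED$, $BCFE$, $DEHG$ and $EFIH$ are respectively
\begin{equation}
\label{eq:faces}
\eta_1=\nu_1,\qquad \eta_2=\nu_1,\qquad \eta_1=\nu_2,\qquad \eta_2=\nu_2.
\end{equation}
In a pattern we therefore have $\eta_1=\eta_2$ and $\nu_1=\nu_2$, which say that
\begin{equation}
\label{eq:primes}
\angle CB'A\equiv\alpha,\qquad \angle AD'G\equiv\beta \pmod\pi.
\end{equation}

\begin{lemma}
\label{lem:flat}
If a pattern has $\alpha\equiv0$, then $D,E,F$ are aligned and $ACIG$ is a rectangle. The symmetric statement holds if $\beta\equiv0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:primes}, the edges $AB$, $DE$ and $GH$ are all parallel to $p$. Parallel chords of a circle have the same perpendicular bisector, so these three edges share one. It contains the midpoints of $AB$ and $GH$, which differ by $2q$. Hence $q\perp p$.
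\end{proof}

\subsection{Effect of a mutation}

Choose a color, and let $\Omega$ and $\Omega'$ be the centers of the faces of that color which contain the edges $AD$ and $DG$ respectively. Define
\begin{equation}
\label{eq:w}
w_A=(A-\Omega)\,\overline{(G-\Omega')},\qquad w_D=(D-\Omega)\,\overline{(D-\Omega')}.
\end{equation}

\begin{lemma}
\label{lem:mutation}
The mutation which keeps the chosen color replaces $w_A$ and $w_D$ by their complex conjugates. Each mutation changes $(\alpha,\beta)$ into $(-\alpha,-\beta)$.
\end{lemma}

\begin{proof}
Reflecting $D$ across $(\Omega\Omega')$ preserves the lengths of $D-\Omega$ and $D-\Omega'$ and reverses the angle between them, so it conjugates $w_D$. The same applies to $w_A$, because $G-\Omega'=A-(\Omega'-2q)$ and $A$ is reflected across the line through $\Omega$ and $\Omega'-2q$. By~\eqref{eq:chord}, $w_Aw_D$ is a positive multiple of $[D-A]/[G-D]=e^{-2i\beta}$, so $\beta$ changes sign. Exchanging rows and columns gives the claim for $\alpha$.
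\end{proof}

\section{The quartic curve}
\label{sec:generic}

Fix two angles $\alpha,\beta\not\equiv0\pmod\pi$. Let $\Gamma_1$ be the circle through $A$ and $C$ on which $\angle CMA\equiv\alpha$, and let $\Gamma_2$ be the circle through $A$ and $G$ on which $\angle AMG\equiv\beta$. Call $C_1,C_2$ their centers and $R_1,R_2$ their radii. The parallel to $(AG)$ through $C_1$ meets the parallel to $(AC)$ through $C_2$ at a point $P$, and we put $P'=-P$. When $ACIG$ is not a rectangle we have $OA\neq OC$, so there are unique real numbers $\lambda$ and $k$ such that the curve
\begin{equation}
\label{eq:Q}
\calQ=\left\{M \;\middle|\; PM^2\,P'M^2-\lambda\, OM^2=k\right\}
\end{equation}
contains $A$ and $C$.

\begin{theorem}
\label{thm:main}
Suppose that $ACIG$ is not a rectangle.
\begin{enumerate}[(i)]
\item If a pattern has angles $\alpha$ and $\beta$, then its vertex $E$ lies on $\calQ$.
\item Conversely, every point of $\calQ$ is the vertex $E$ of a weak pattern with $B\in\Gamma_1$ and $D\in\Gamma_2$.
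\end{enumerate}
\end{theorem}

This is Theorem~8.5 of~\cite{R}. The converse is stated there without mention of degenerate patterns, but they have to be allowed: for instance $A$ lies on $\calQ$, and no pattern has $E=A$. We show in Section~\ref{sec:degenerate} that for generic data the construction in (ii) gives a true pattern at all but finitely many points of $\calQ$.

Let $\theta=\arg(q/p)$, so that $\sin\theta\neq0$ and $[q]=e^{2i\theta}[p]$. The midpoints of $AC$ and $AG$ are $-q$ and $-p$, hence
\[
C_1=-q+i\sigma p,\qquad C_2=-p+i\tau q
\]
with $\sigma,\tau$ real. We have $R_1^2=(1+\sigma^2)|p|^2$ and $R_2^2=(1+\tau^2)|q|^2$. Define
\[
\delta=i(\tau q-\sigma p),\qquad K=R_1^2+R_2^2-|\delta|^2=|p|^2+|q|^2+2\sigma\tau\ip{p}{q}.
\]
For a given point $E$, consider the following system in four complex unknowns $b,b',d,d'$:
\begin{gather}
|b|=|b'|=R_1,\qquad |d|=|d'|=R_2, \label{eq:s1}\\
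b-d'=E+\delta,\qquad d-b'=E-\delta, \label{eq:s2}\\
bb'/R_1^2=e^{2i\theta}\,dd'/R_2^2. \label{eq:s3}
\end{gather}
It describes two triangles, one spanned by $b,d'$ and the other by $b',d$. Each has sides $R_1$ and $R_2$, their third sides are $E\pm\delta$, and their oriented angles add up to $2\theta$. In the next two lemmas $ACIG$ is allowed to be a rectangle.

\begin{lemma}
\label{lem:system}
If a pattern has angles $\alpha$ and $\beta$, then the vectors
\begin{equation}
\label{eq:radii}
b=B-C_1,\qquad b'=B'-C_1,\qquad d=D-C_2,\qquad d'=D'-C_2
\end{equation}
solve \eqref{eq:s1}--\eqref{eq:s3}. Conversely, every solution comes through~\eqref{eq:radii} from a weak pattern with vertex $E$.
\end{lemma}

\begin{proof}
The definitions of $B'$ and $D'$ read $B'=D+p-q-E$ and $D'=B+q-p-E$. In the variables~\eqref{eq:radii}, these are the equations~\eqref{eq:s2}. Condition~\eqref{eq:s1} says that $B,B'\in\Gamma_1$ and $D,D'\in\Gamma_2$. When it holds, the chord formula gives for $j=1,2$
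\begin{equation}
\label{eq:etanu}
\eta_j=\frac{(A-C_1)(C-C_1)\,bb'}{R_1^4}=-[p]\,\frac{bb'}{R_1^2},\qquad \nu_j=-[q]\,\frac{dd'}{R_2^2},
\end{equation}
each formula being valid as soon as the two edges involved are nonzero. Each of the four conditions~\eqref{eq:faces} then becomes~\eqref{eq:s3}.

A pattern satisfies~\eqref{eq:s1} by~\eqref{eq:primes}, hence it solves the system. Conversely, given a solution, put $B=C_1+b$ and $D=C_2+d$ and extend periodically. Then~\eqref{eq:radii} holds by~\eqref{eq:s2}. A face with four distinct vertices lies on a circle or a line by~\eqref{eq:etanu} and~\eqref{eq:s3}, and any other face does so trivially.
\end{proof}

\begin{lemma}
\label{lem:cosines}
If \eqref{eq:s1}--\eqref{eq:s3} has a solution, then
\begin{equation}
\label{eq:quartic}
\left(|E|^2-K\right)^2+4\cot^2\theta\,\ip{E}{\delta}^2=4R_1^2R_2^2\cos^2\theta.
\end{equation}
The converse holds if $\cos\theta\neq0$.
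\end{lemma}

\begin{proof}
Under~\eqref{eq:s1}, condition~\eqref{eq:s3} means that
\begin{equation}
\label{eq:zeta}
b\,\overline{d'}=e^{i\theta}\zeta,\qquad b'\,\overline{d}=e^{i\theta}\,\overline\zeta
\end{equation}
for some $\zeta$ of modulus $R_1R_2$. The law of cosines in the two triangles gives
\begin{equation}
\label{eq:cosines}
|E\pm\delta|^2=R_1^2+R_2^2-2\cos\theta\,\re\zeta\pm2\sin\theta\,\im\zeta.
\end{equation}
Taking the sum and the difference, these two equations are equivalent to
\begin{equation}
\label{eq:reim}
2\cos\theta\,\re\zeta=K-|E|^2,\qquad \sin\theta\,\im\zeta=\ip{E}{\delta}.
\end{equation}
So the left-hand side of~\eqref{eq:quartic} equals $4|\zeta|^2\cos^2\theta$, as required.

Conversely, assume~\eqref{eq:quartic} and $\cos\theta\neq0$, and define $\zeta$ by~\eqref{eq:reim}. Then $|\zeta|=R_1R_2$ and~\eqref{eq:cosines} holds. Choose four vectors satisfying~\eqref{eq:s1} and~\eqref{eq:zeta}, for example with $d=d'=R_2$. By~\eqref{eq:cosines} we have $|b-d'|=|E+\delta|$ and $|d-b'|=|E-\delta|$. Rotating each of the pairs $(b,d')$ and $(b',d)$ by a suitable angle achieves~\eqref{eq:s2} and preserves~\eqref{eq:s1} and~\eqref{eq:zeta}.
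\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of the two lemmas, we only have to recognize~\eqref{eq:quartic} as the equation of $\calQ$. First, $P=(\tau q-\sigma p)\cot\theta$. Indeed $\cot\theta\pm i=e^{\pm i\theta}/\sin\theta$, so this point differs from $i\sigma p$ by a real multiple of $q$, and from $i\tau q$ by a real multiple of $p$. Thus $iP=\delta\cot\theta$ and
\[
PM^2\,P'M^2=\left(|M|^2+|P|^2\right)^2-4\ip{M}{P}^2=\left(|M|^2-|P|^2\right)^2+4\cot^2\theta\,\ip{M}{\delta}^2.
\]
Hence~\eqref{eq:quartic} is of the form~\eqref{eq:Q}, with $2(K-|P|^2)$ as the coefficient $\lambda$.

It remains to see that $A$ and $C$ satisfy~\eqref{eq:quartic}. For $M=\pm(p+\epsilon q)$ with $\epsilon\in\{1,-1\}$, we have
\[
|M|^2-K=2(\epsilon-\sigma\tau)\ip{p}{q},\qquad \cot\theta\,\ip{M}{\delta}=\mp(\tau+\epsilon\sigma)\ip{p}{q}.
\]
The left-hand side of~\eqref{eq:quartic} at $M$ is therefore $4(1+\sigma^2)(1+\tau^2)\ip{p}{q}^2$, which equals the right-hand side.
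\end{proof}

\begin{corollary}
\label{cor:trajectory}
If $ACIG$ is not a rectangle, then every $E_t$ lies on the curve $\calQ$ associated with $S_0$.
\end{corollary}

\begin{proof}
The angles of $S_0$ are nonzero by Lemma~\ref{lem:flat}, and a mutation changes their signs by Lemma~\ref{lem:mutation}. This reflects $\Gamma_1$ across $(AC)$ and $\Gamma_2$ across $(AG)$, so $\sigma$, $\tau$ and $\delta$ change sign. Equation~\eqref{eq:quartic} is unaffected.
\end{proof}

\section{Rectangular domains}
\label{sec:rectangle}

Assume now that $ACIG$ is a rectangle, that is $\cos\theta=0$.

\subsection{Both angles nonzero}

If $\alpha,\beta\not\equiv0$, then the angles of every $S_t$ are nonzero, and Lemmas~\ref{lem:system} and~\ref{lem:cosines} give $|E_t|^2=K=|p|^2+|q|^2$. So $E_t$ stays on the circle circumscribed about $ACIG$.

\begin{remark}
Proposition~8.4 of~\cite{R} asserts that this case is empty, but it does occur. Before centering, take $A=0$, $C=5$, $G=5i$, $B=5+3i$, $D=2+2i$ and $E=6+3i$. The faces $ABED$, $BCFE$, $DEHG$ and $EFIH$ are cyclic, with centers
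\[
\frac{11-7i}{2},\qquad \frac{11+3i}{2},\qquad \frac{47+71i}{14},\qquad \frac{21+13i}{2}.
\]
This is a pattern, and neither of its angles is flat. The points $B,D,F,H$ form an orthocentric system, so the equilateral hyperbola through them, which is used in~\cite{R}, is not unique.
\end{remark}

\subsection{Trapezoidal faces}

Up to exchanging rows and columns, the remaining case is $\alpha\equiv0$. It is stable under mutation. Take the real axis parallel to $(AC)$. By Lemma~\ref{lem:flat} we can write
\[
I=x_I+iy_I,\qquad E=x_E+iy_E,\qquad D=x_D+iy_E,
\]
and $y_E\neq\pm y_I$ because no face lies on a line. Put
\[
h=x_D+x_I,\qquad \kappa=\frac{|E|^2-|I|^2}{y_I^2-y_E^2}.
\]
The curve $\calK_S$ of~\cite[Theorem~8.8]{R} has equation $(X^2+Y^2)^2-a_1X^2-a_2Y^2+a_0=0$, where
\begin{align*}
a_1&=|I|^2+|E|^2-\kappa h^2,\\
a_2&=|I|^2+|E|^2-\kappa h^2\,\frac{x_E^2-x_I^2}{y_I^2-y_E^2},\\
a_0&=|I|^2|E|^2-\kappa h^2\,\frac{x_E^2y_I^2-x_I^2y_E^2}{y_I^2-y_E^2}.
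\end{align*}

\begin{theorem}
\label{thm:trapezoid}
The curve $\calK_{S_0}$ contains $A$, $C$, $G$, $I$ and all the points $E_t$.
\end{theorem}

\begin{proof}
The fractions in $a_2$ and $a_0$ equal $\kappa+1$ and $|I|^2+\kappa y_I^2$ respectively. With $N=X^2+Y^2-|I|^2$, the equation of $\calK_S$ thus reads
\begin{equation}
\label{eq:K}
N^2-\left(|E|^2-|I|^2-\kappa h^2\right)N+\kappa^2h^2\left(Y^2-y_I^2\right)=0.
\end{equation}
The four corners and $E$ satisfy it. Moreover, for fixed corners, it depends only on the real part and on the square of the imaginary part of
\[
J=\kappa\,(D-A)\,\overline{(G-D)}=|E|^2-|I|^2-\kappa h^2-2i\kappa h\,y_I.
\]
We claim that $J=2(w_A+w_D)$ for either choice of color in~\eqref{eq:w}. By Lemma~\ref{lem:mutation}, every mutation then conjugates $J$. It therefore preserves $\calK_S$, and the theorem follows.

To prove the claim, write
\[
2\Omega=A+D+is(D-A),\qquad 2\Omega'=D+G+is'(G-D)
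\]
with $s,s'$ real. Substituting in~\eqref{eq:w} gives
\[
2(w_A+w_D)=(ss'-1)(D-A)\,\overline{(G-D)}.
\]
Both circles pass through $D$. One of them passes through $E$ and the other through $E-2x_I$. Hence $2\re\Omega$ and $2\re\Omega'$ are $x_D+x_E$ and $x_D+x_E-2x_I$ in some order. This means that $s(y_I+y_E)$ and $s'(y_I-y_E)$ are $-(x_E+x_I)$ and $-(x_E-x_I)$ in some order. In both cases
\[
ss'=\frac{x_E^2-x_I^2}{y_I^2-y_E^2}=\kappa+1. \qedhere
\]
\end{proof}

\begin{remark}
If also $\beta\equiv0$, the faces are rectangles, and the centers of the black circles through $A$ or $E$ all lie on the line $\frac E2+\R I$. The mutation keeping the black circles reflects both $A$ and $E$ across this line, so after centering it reflects $E$ across $(AI)$. The other mutation reflects $E$ across $(CG)$. Two steps thus rotate $E$ by twice the angle between the diagonals, as found in~\cite[Theorem~8.9]{R}.
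\end{remark}

\section{Degenerate patterns}
\label{sec:degenerate}

We return to the setting of Theorem~\ref{thm:main}. This section complements its second part and is not used in the proofs above.

\begin{theorem}
\label{thm:finite}
Suppose that $\calQ$ contains no circle. Then all but finitely many points of $\calQ$ are the vertex $E$ of a pattern with angles $\alpha$ and $\beta$.
\end{theorem}

\begin{proof}
We have $\delta\neq0$, since otherwise $\calQ$ would contain the circle of center $O$ through $A$. On any circle, \eqref{eq:quartic} restricts to a nontrivial trigonometric polynomial equation, so the circle meets $\calQ$ in a finite set. Consider the weak pattern given by a solution of \eqref{eq:s1}--\eqref{eq:s3}. It is enough to show that if it is not a pattern, then $E$ lies on one of finitely many fixed circles. Here \emph{fixed} means taken from a finite list depending only on $p,q,\alpha,\beta$. By~\eqref{eq:s1} and~\eqref{eq:s2}, this holds whenever one of $b,b',d,d'$ is fixed. We go through the four possible degenerations, assuming at each step that the earlier ones do not occur.

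\emph{Case 1: an edge has length zero.} Then one of $B,B',D,D'$ is a corner, so one of $b,b',d,d'$ is fixed.

\emph{Case 2: a diagonal of a face has length zero.} Either $E$ is a corner, or one of $B,H$ equals one of $D,F$. In the latter situation $b-d$ is fixed, and so is $b'-d'=2\delta-(b-d)$. One of these differences is nonzero. Since two distinct circles have at most two common points, $b$ or $b'$ is fixed.

\emph{Case 3: a face lies on a line.} By~\eqref{eq:chord}, each face has an edge $z$ for which $[z]$ is a fixed multiple of $b$, and another for which it is a fixed multiple of $d'$. So $b/d'$ is fixed, and hence so is $|E+\delta|=|b-d'|$.

\emph{Case 4: two adjacent faces have the same circle.} This circle contains an edge $XY$ and its translate by $w\in\{2p,2q\}$. The parallel chords from $X$ to $X+w$ and from $Y$ to $Y+w$ have the same perpendicular bisector, so $Y-X\perp w$. Thus $[Y-X]$ is fixed, and by~\eqref{eq:chord} one of $b,b',d,d'$ is fixed.
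\end{proof}

\begin{remark}
The hypothesis holds for generic $\alpha$ and $\beta$. Indeed, suppose $P\neq0$ and that~\eqref{eq:quartic} holds at $c+\rho e^{i\phi}$ for all $\phi$, where $\rho>0$. The terms in $e^{2i\phi}$ give $c=\pm P$, those in $e^{i\phi}$ give $\rho^2=K-|P|^2$, and the constant terms give
\[
|P|^2\left(K-|P|^2\right)=R_1^2R_2^2\cos^2\theta.
\]
This is a polynomial equation in $(\sigma,\tau)$, and it fails near $(0,0)$.

The hypothesis cannot be dropped. If $\alpha\equiv\beta\equiv\pi/2$, then $\sigma=\tau=\delta=0$. For a pattern, \eqref{eq:reim} would make $\zeta$ real, so that $b\,\overline{d'}=\pm q\bar p$. The chord formula would give $[B-A]=-[C-B]=b/\bar p$ and $[E-B]=-d'/\bar q=\mp b/\bar p$. Then $E$ would lie on $(AB)$ or $(BC)$, which is impossible. So for these angles every point of $\calQ$ is degenerate.
\end{remark}

\begin{thebibliography}{9}

\bibitem{A}
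N.~C. Affolter.
\newblock Miquel dynamics, Clifford lattices and the dimer model.
\newblock arXiv:1808.04227, 2018.

\bibitem{D}
G.~Darboux.
\newblock De l'emploi des fonctions elliptiques dans la th\'eorie du quadrilat\`ere plan.
\newblock \emph{Bulletin des sciences math\'ematiques et astronomiques}, 3, 1879.

\bibitem{GR}
A.~Glutsyuk and S.~Ramassamy.
\newblock A first integrability result for Miquel dynamics.
\newblock arXiv:1801.01082, 2018.

\bibitem{I}
I.~Izmestiev.
\newblock Deformation of quadrilaterals and addition on elliptic curves.
\newblock arXiv:1501.07157, 2015.

\bibitem{KLRR}
R.~Kenyon, W.~Y. Lam, S.~Ramassamy and M.~Russkikh.
\newblock Dimers and circle patterns.
\newblock arXiv:1810.05616, 2018.

\bibitem{R}
S.~Ramassamy.
\newblock Miquel dynamics for circle patterns.
\newblock arXiv:1709.05509, 2017. Statement numbers refer to the arXiv text.

\end{thebibliography}

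\end{document}
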